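\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Power saving for the trigonometric system]{The order of the power saving for the\\ trigonometric system in $L_p$ for $1\le p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy

\begin{abstract}
For $1\le p<2$ the functions $e^{2\pi ikt}$, $|k|\le N$, are approximated in $L_p(\T)$ with polynomially small error by a subspace of dimension $N^{1-(2-p)/10}$. The constant $1/10$ can be replaced by $1/4-o(1)$ as $p\to2$, and by nothing larger than $1/2$. Dimension $N^{1-c\eta^2/\log(1/\eta)}$ suffices for an error within a factor $N^\eta$ of the best possible. In the opposite direction, for $1<p<2$ no uniformly bounded orthonormal system of $N$ functions is approximated with error $o(1)$ in dimension $O(N^{p/2}\log^{2-p}N)$.
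\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

For a bounded subset $W$ of a complex normed space $X$ and a real number $n\ge0$, the Kolmogorov width is defined by
\[
d_n(W,X)=\inf_{\dim L\le n}\ \sup_{x\in W}\ \inf_{y\in L}\norm{x-y}_X,
\]
where $L$ ranges over linear subspaces of $X$. A finite system is called rigid if its width stays large until $n$ becomes proportional to the size of the system. We write $\T=\mathbb R/\mathbb Z$, $e(t)=e^{2\pi it}$, $e_k(t)=e(kt)$ and $\mathcal E_N=\{e_k\mid|k|\le N\}$. Logarithms are natural unless a base is shown, and throughout
\[
1\le p<2,\qquad\alpha=\frac1p-\frac12,\qquad\tau=1-\frac p2 .
\]

Every orthonormal system is rigid in $L_2$. Starting from the theorem of Alman and Williams~\cite{AW} on Walsh--Hadamard matrices, Malykhin~\cite{M22} showed that the Walsh system is not rigid in $L_p$ for $p<2$, and he asked the same question about $\mathcal E_N$ (see also~\cite{M24}). Its analogue in the Hamming metric had been settled by Dvir and Liu~\cite{DL}. Sinai~\cite{S} answered the question by proving that $d_n(\mathcal E_N,L_p(\T))\le\frac8\alpha e^{-\theta}$ for some $n\le2Ne^{-\theta}$, where $\theta=\frac1{18}\sqrt{\alpha\log N}$ and $N$ is large. Malykhin then obtained a power saving~\cite[Proposition~1.6]{M26}: for each $\eta>0$ there is $a=a(\eta)>0$ such that
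\begin{equation}\label{eq:Mupper}
d_{N^{1-a}}\bigl(\mathcal E_N,L_p(\T)\bigr)\le N^{-\alpha+\eta}
\end{equation}
for large $N$. He also proved~\cite[Theorem~1.1]{M26} that every uniformly bounded orthonormal system satisfies
\begin{equation}\label{eq:Mlower}
d_n\bigl(\{f_1,\ldots,f_N\},L_p\bigr)\ge c\min\{1,n^{-1/p}N^{1/2}\},\qquad n\le N/4.
\end{equation}

The natural quantity to study is therefore the exponent
\[
\rho(p)=\inf\bigl\{\rho\mid d_{N^\rho}(\mathcal E_N,L_p(\T))\to0\ \text{as }N\to\infty\bigr\},
\]
for which these results give $p/2\le\rho(p)<1$. The value of $a$ in~\eqref{eq:Mupper} is not specified. Already for products of groups of bounded order the argument of~\cite[\S~3.3]{M26} gives $a$ of order $\eta^3$, and one needs $\eta<\alpha$ for the error to be small. We determine the true order of the saving $1-\rho(p)$, which is linear in $2-p$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:final}):
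\[
\frac{2-p}{10}\le1-\rho(p)\le\frac{2-p}2,
\qquad
\liminf_{p\to2}\frac{1-\rho(p)}{2-p}\ge\frac14 .
\]
In particular, dimension $N^{0.9}$ is enough in $L_1$. We also prove~\eqref{eq:Mupper} with $a=c\eta^2/\log(1/\eta)$ (Theorem~\ref{thm:tradeoff}). Finally, we strengthen~\eqref{eq:Mlower} by a power of a logarithm (Theorem~\ref{thm:lower}), so that for $1<p<2$ the dimension $N^{p/2}$ is never sufficient. We do not determine $\rho(p)$ exactly, and the question of~\cite{M26} whether the \emph{exponent} $p/2$ is optimal remains open.

The main construction is as follows. Each Fourier matrix $F_q$ becomes sparse after multiplication by a suitable involution. In a tensor product of Fourier matrices these involutions commute. Instead of lowering the rank of every factor separately, we take a random group of products of the involutions and project onto one of its joint eigenspaces. A group with $K$ elements divides the rank by $K$. The error is a sum of $K-1$ matrices, each sparse in about half of the factors, and random signs make these matrices add up like functions with disjoint supports.

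The use of the Chinese remainder theorem for this problem comes from~\cite{DL,S}, the use of the eigenspaces of $F_q$ from~\cite{S}, and Lemma~\ref{lem:block}(a) is a reformulation of~\cite[\S~3.2]{M26}. Lemma~\ref{lem:digits} is the Cooley--Tukey factorization~\cite{CT} combined with the known fact that its twiddle factors have small approximate rank (cf.~\cite{CSW}); we include it for the sake of the constants. The projections in Lemma~\ref{lem:code} are those of stabilizer codes, and the averaging over them is of Gilbert--Varshamov type (cf.~\cite{CRSS}). Their application to $L_p$-approximation is the main new step. Theorem~\ref{thm:tradeoff} uses the interpolation method of~\cite{AW} in the form given in~\cite[\S~3.3]{M26}; the gain comes from Lemma~\ref{lem:block}(b), which avoids the loss of a constant in each tensor factor.

\section{Main Results}

We equip $\mathbb C^M$ with the averaged norm $\norm u_p=\bigl(\frac1M\sum_b|u_b|^p\bigr)^{1/p}$. For a square matrix $A$ we denote by $\norm A_p$ the largest such norm of a row, and by $d_n(A,\ell_p)$ the width of the set of its rows. Neither quantity is affected by permuting rows or columns, and $\norm{A\otimes B}_p=\norm A_p\norm B_p$. We also use the largest absolute row sum $\norm A_*=\max_a\sum_b|A_{ab}|$, which is submultiplicative.

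Let $F_q=\bigl(e(ab/q)\bigr)_{a,b\in\mathbb Z_q}$. If $Q$ is the product of pairwise coprime numbers $q_j$, then $F_Q$ and $\bigotimes_jF_{q_j}$ are character tables of isomorphic groups, so they agree up to permutations of rows and columns. The first lemma replaces $\mathcal E_N$ by a tensor power of one fixed Fourier matrix.

\begin{lemma}\label{lem:digits}
Let $Q\ge2$ and $m,J\ge1$ be integers with $Q^m>2N$. Put
\[
D=\binom{m+J-1}m,\qquad\epsilon=\frac{2(\pi m/4)^J}{J!}.
\]
Then for every $n$
\[
d_{Dn}\bigl(\mathcal E_N,L_p(\T)\bigr)\le(1+\epsilon)\,d_n\bigl(F_Q^{\otimes m},\ell_p\bigr)+\epsilon .
\]
\end{lemma}

\begin{proof}
Multiplication by $e_N$ is an isometry, so it suffices to approximate the functions $e_k$ with $0\le k<Q^m$. Write $k=\sum_{i=0}^{m-1}a_iQ^i$ with digits $0\le a_i<Q$. For $t\in[0,1)$ write the fractional part of $Q^it$ as $(b_i+z_i)/Q$, with an integer $0\le b_i<Q$ and $z_i\in[0,1)$. The vector $b(t)=(b_0,\ldots,b_{m-1})$ consists of the first $m$ digits of $t$ and is uniformly distributed on $\mathbb Z_Q^m$. If $\varepsilon_a$ denotes the row of $F_Q^{\otimes m}$ with index $a=(a_0,\ldots,a_{m-1})$, then
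\[
e_k(t)=\varepsilon_a(b(t))\,e\Bigl(\sum_ia_iz_i/Q\Bigr).
\]
Set $u_i=a_i/Q-\frac12$, $v_i=z_i-\frac12$ and $\varphi_k(t)=2\pi\sum_iu_iv_i$. Since $a_iz_i/Q=u_iv_i+\frac12u_i+\frac12v_i+\frac14$, we obtain
\[
e_k(t)=\lambda_k\,\mu(t)\,\varepsilon_a(b(t))\,e^{i\varphi_k(t)},
\qquad|\varphi_k(t)|\le\frac{\pi m}2,
\]
where $|\lambda_k|=|\mu(t)|=1$ and $\mu$ does not depend on $k$.

Let $P$ be the polynomial of degree less than $J$ that interpolates $e^{i\varphi}$ at the $J$ Chebyshev nodes of $[-\pi m/2,\pi m/2]$. On this interval the nodal polynomial is bounded by $2(\pi m/4)^J$, and the divided differences of $e^{i\varphi}$ of order $J$ are bounded by $1/J!$. Hence $|e^{i\varphi}-P(\varphi)|\le\epsilon$ there.

Suppose that $\dim\mathcal L\le n$ and that for each $a$ there is $y_a\in\mathcal L$ with $\norm{\varepsilon_a-y_a}_p\le\delta$. The functions
\[
g_k(t)=\lambda_k\,\mu(t)\,y_a(b(t))\,P(\varphi_k(t))
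\]
lie in the span of the products $\mu(t)y(b(t))w(t)$, where $y\in\mathcal L$ and $w$ is one of the $D$ monomials of degree less than $J$ in $v_0,\ldots,v_{m-1}$. This span has dimension at most $Dn$. Moreover,
\[
|e_k(t)-g_k(t)|\le(1+\epsilon)\,|\varepsilon_a(b(t))-y_a(b(t))|+\epsilon,
\]
so $\norm{e_k-g_k}_{L_p(\T)}\le(1+\epsilon)\delta+\epsilon$.
\end{proof}

Next we construct the involutions.

\begin{lemma}\label{lem:block}
Let $q\ge2$ be an integer.

\textup{(a)} There is a unitary matrix $H$ with $H^2=I$ and $\norm{F_qH}_p^p\le(2/q)^\tau$.

\textup{(b)} One has $F_q\otimes F_q=qWH$, where $W$ is a permutation matrix and $H$ is a unitary matrix with $H^2=I$ and $\norm H_*=q$.
\end{lemma}

\begin{proof}
The matrix $U=q^{-1/2}F_q$ is unitary, and $U^2=R$ is the matrix of the reflection $a\mapsto-a$.

(a) Put $V=\frac{1+i}2I+\frac{1-i}2R$. This matrix acts as $1$ on even vectors and as $i$ on odd ones. It is therefore unitary, satisfies $V^2=R$, and commutes with $U$. For $H=V^{-1}U$ we get $H^2=I$ and $F_qH=\sqrt q\,V$. Each row of $\sqrt q\,V$ has averaged $\ell_2$-norm $1$ and at most two nonzero entries, so H\"older's inequality gives the estimate.

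(b) Let $W$ be the matrix of the permutation $(a,a')\mapsto(-a',a)$ of $\mathbb Z_q^2$. This permutation preserves the form $ab+a'b'$, so $W$ commutes with $U\otimes U$. Also $W^2=R\otimes R=(U\otimes U)^2$. Thus $H=W^{-1}(U\otimes U)$ is an involution, and each of its rows has $q^2$ entries of modulus $1/q$.
\end{proof}

The following lemma is the core of the argument.

\begin{lemma}\label{lem:code}
For $j=1,\ldots,r$ let $A_j$ and $H_j$ be square matrices of the same order with
\[
H_j^2=I,\qquad\norm{A_j}_p\le1,\qquad\norm{A_jH_j}_p^p\le\delta_j .
\]
Let $A=\bigotimes_jA_j$ have order $M$. Then for every integer $k\ge1$ and $n=4\cdot2^{-k}M\log_2(2M)$
\[
d_n(A,\ell_p)^p\le4\cdot2^k\prod_{j=1}^r\frac{1+\delta_j}2 .
\]
\end{lemma}

\begin{proof}
For $z\in\mathbb F_2^r$ put $H^z=\bigotimes_jH_j^{z_j}$. Choose a linear map $\Phi\colon\mathbb F_2^k\to\mathbb F_2^r$ and a vector $s\in\mathbb F_2^k$ independently and uniformly at random, and define
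\[
P_s=2^{-k}\sum_{v\in\mathbb F_2^k}(-1)^{s\cdot v}H^{\Phi v},\qquad B=2^kAP_s .
\]
For fixed $\Phi$ the map $v\mapsto H^{\Phi v}$ is a representation of $\mathbb F_2^k$, and the matrices $P_s$ are the projections onto its isotypic components. Their ranks add up to $M$, whence $\E\rank B\le2^{-k}M$.

The term $v=0$ contributes exactly $A$ to $B$, so
\[
B-A=\sum_{v\ne0}(-1)^{s\cdot v}AH^{\Phi v}.
\]
The functions $s\mapsto(-1)^{s\cdot v}$ are orthonormal and $p\le2$. Therefore every entry satisfies
\[
\E_s|(B-A)_{ab}|^p\le\Bigl(\sum_{v\ne0}|(AH^{\Phi v})_{ab}|^2\Bigr)^{p/2}\le\sum_{v\ne0}|(AH^{\Phi v})_{ab}|^p .
\]
For $v\ne0$ the vector $\Phi v$ is uniform on $\mathbb F_2^r$, and $\norm{AH^z}_p^p\le\prod_{j:\,z_j=1}\delta_j$. Averaging over $b$ and $\Phi$, we find for each row $(B-A)_a$ that
\[
\E\norm{(B-A)_a}_p^p\le2^k\prod_{j=1}^r\frac{1+\delta_j}2=:\Delta .
\]

Say that $B$ serves the row $a$ if $\rank B\le4\cdot2^{-k}M$ and $\norm{(B-A)_a}_p^p\le4\Delta$. By Markov's inequality this happens with probability at least $1/2$. Take $\lfloor\log_2M\rfloor+1$ independent copies of $B$. A given row is served by none of them with probability less than $1/M$, so there is an outcome in which every row is served. The sum of the row spaces of those copies whose rank is at most $4\cdot2^{-k}M$ is the required subspace.
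\end{proof}

Together, the three lemmas give a bound for $\rho(p)$ in terms of a finite set of moduli.

\begin{corollary}\label{cor:moduli}
Let $\mathcal Q$ be a nonempty finite set of pairwise coprime integers $q\ge2$, and let
\[
Q=\prod_{q\in\mathcal Q}q,\qquad
\Gamma=\prod_{q\in\mathcal Q}\frac2{1+(2/q)^\tau},\qquad
\rho>1-\frac{\log\Gamma-2}{\log Q}.
\]
Then there is $c>0$ such that $d_{N^\rho}(\mathcal E_N,L_p(\T))\le N^{-c}$ for all large $N$.
\end{corollary}

\begin{proof}
We may assume that $\rho\le1$, and then $\log\Gamma>2$. Fix $\sigma\in(0,1)$ with
\[
\rho>\rho':=1-\frac{\log\Gamma-2-\sigma}{\log Q}.
\]
Let $m$ be the least integer with $M=Q^m>2N$, so that $M\le2QN$. Define $k\ge1$ by $2^k\le\Gamma^me^{-\sigma m}<2^{k+1}$. Up to permutations, $F_Q^{\otimes m}$ is the tensor product of the matrices $F_q$, $q\in\mathcal Q$, each taken $m$ times. Lemmas~\ref{lem:block}(a) and~\ref{lem:code} give
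\[
d_n\bigl(F_Q^{\otimes m},\ell_p\bigr)^p\le4e^{-\sigma m},
\qquad n\le8M\log_2(2M)\,(e^\sigma/\Gamma)^m .
\]

Apply Lemma~\ref{lem:digits} with $J=\lceil2.2m\rceil$. Since $J!\ge(J/e)^J$ and $e\pi/8.8<0.98$, we have $\epsilon\le2\cdot0.98^m$. The binomial theorem gives $D\,(11/16)^{J-1}(5/16)^m\le1$, so
\[
D\le\bigl((16/11)^{2.2}\cdot16/5\bigr)^m\le e^{2m}.
\]
Thus $Dn\le8M^{\rho'}\log_2(2M)\le N^\rho$ for large $N$. The error is exponentially small in $m$, and $m>\log N/\log Q$.
\end{proof}

To choose the moduli we use the number $\pi(x)$ of primes up to $x$ and the sum $\vartheta(x)$ of their logarithms. By~\cite[(3.6) and~(3.16)]{RS}, $\pi(x)<1.25506\,x/\log x$ for $x>1$ and $\vartheta(x)>x(1-1/\log x)$ for $x\ge41$. Since also $\vartheta(x)\le\pi(x)\log x$, we have
\begin{equation}\label{eq:primes}
0.8x<\vartheta(x)\le\pi(x)\log x<1.26x,\qquad x\ge200 .
\end{equation}

\begin{theorem}\label{thm:main}
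For every $p\in[1,2)$ there is $c=c(p)>0$ such that for all large $N$
\[
d_n\bigl(\mathcal E_N,L_p(\T)\bigr)\le N^{-c},\qquad n=N^{1-(2-p)/10}.
\]
As $p\to2$, the constant $\frac1{10}$ can be replaced by $\frac14-O\bigl(1/|\log(2-p)|\bigr)$.
\end{theorem}

\begin{proof}
Note that $(2-p)/10=\tau/5$. By Corollary~\ref{cor:moduli}, the first assertion follows once we find $\mathcal Q$ with $\log\Gamma-2>\frac\tau5\log Q$. The inequality
\[
\log\frac2{1+e^{-y}}=\frac y2-\log\cosh\frac y2\ge\frac y2-\frac{y^2}8
\]
shows that
\begin{equation}\label{eq:Gamma}
\log\Gamma\ge\frac\tau2\sum_{q\in\mathcal Q}\log\frac q2-\frac{\tau^2}8\sum_{q\in\mathcal Q}\log^2\frac q2 .
\end{equation}

Suppose first that $\frac15\le\tau\le\frac12$. Let $\mathcal Q$ consist of $8$, $9$, $25$ and the $22$ primes from $7$ to $97$. Direct computation gives
\[
\log Q<87.83,\qquad\sum_{q\in\mathcal Q}\log\frac q2>70.49,\qquad\sum_{q\in\mathcal Q}\log^2\frac q2<215 .
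\]
Hence $\log\Gamma-2-\frac\tau5\log Q>17.67\tau-26.9\tau^2-2$. The right-hand side is concave in $\tau$ and equals $0.458$ at $\tau=\frac15$ and $0.11$ at $\tau=\frac12$. It is therefore positive on the whole interval.

Now let $\tau\le\frac15$, and let $\mathcal Q$ be the set of primes up to $x$, where $x\ge200$. Then $\log Q=\vartheta(x)$ and $\log^2(q/2)\le\log x\log q$. From~\eqref{eq:Gamma} and~\eqref{eq:primes} we obtain
\begin{equation}\label{eq:saving}
\begin{aligned}
\frac{\log\Gamma-2}{\log Q}
&\ge\frac\tau2\Bigl(1-\frac{\pi(x)\log2}{\vartheta(x)}-\frac{\tau\log x}4-\frac4{\tau\vartheta(x)}\Bigr)\\
&\ge\frac\tau2\Bigl(1-\frac{1.1}{\log x}-\frac{\tau\log x}4-\frac5{\tau x}\Bigr).
\end{aligned}
\end{equation}
For $x=40/\tau$ the three subtracted terms are at most $0.208$, $0.265$ and $0.125$. Their sum is less than $\frac35$, so the right-hand side exceeds $\tau/5$.

For the second assertion take $x=\tau^{-2}$ in~\eqref{eq:saving}. The last bracket becomes $1-O(1/|\log\tau|)$, while $\tau/2=(2-p)/4$.
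\end{proof}

We turn to errors close to the lower bound $N^{-\alpha}$ supplied by~\eqref{eq:Mlower}.

\begin{theorem}\label{thm:tradeoff}
There is an absolute constant $c>0$ with the following property. If $0<\eta\le\frac12$ and $a=c\eta^2/\log(1/\eta)$, then for $N\ge N_0(\eta)$ and all $p\in[1,2)$
\[
d_{N^{1-a}}\bigl(\mathcal E_N,L_p(\T)\bigr)\le N^{-\alpha+\eta}.
\]
\end{theorem}

\begin{proof}
By decreasing $c$ we may assume that $\eta$ is smaller than any given absolute constant. Let $Q$ be the product of the primes up to $x=\eta^{-3}$, and let $m$ be the least even integer with $M=Q^m>2N$. Up to permutations, $F_Q^{\otimes m}$ is a tensor product $A$ of $r=\pi(x)m/2$ matrices $F_q\otimes F_q$ with $q\le x$. By~\eqref{eq:primes},
\begin{equation}\label{eq:r}
r\asymp\frac{\log M}{\log(1/\eta)}
\end{equation}
with absolute constants. Lemma~\ref{lem:block}(b) gives $A=\sqrt M\,WH_1\cdots H_r$, where $W$ is a permutation matrix and $H_j$ is a unitary involution acting in the $j$th factor only, with $\norm{H_j}_*\le x$.

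Put $X=\frac12\sum_j(I-H_j)$. Its eigenvalues are integers, and $H_1\cdots H_r=(-1)^X$. On a uniformly chosen vector of a product eigenbasis, the eigenvalue of $X$ is a sum of $r$ independent Bernoulli variables. Let $\kappa=c_1\eta$, with a small absolute constant $c_1$ to be fixed below, and let $k=\lceil2\kappa r\rceil$. For large $N$ we have $k\le3\kappa r\le r$. By Hoeffding's inequality there is an integer $\nu$ with $|\nu|\le r$ such that all but $2Me^{-2\kappa^2r}$ eigenvalues of $X$ lie in $\{\nu,\ldots,\nu+k\}$. On this set the polynomial
\[
P(y)=(-1)^\nu\sum_{j=0}^k(-2)^j\binom{y-\nu}j
\]
coincides with $(-1)^y$. Consequently the matrix $B=A-\sqrt M\,WP(X)$ satisfies
\[
\rank B\le2Me^{-2\kappa^2r},\qquad\norm{A-B}_p\le M^{-\alpha}\norm{P(X)}_* .
\]

For $0\le i<k$ we have $\norm{X-(\nu+i)I}_*\le r(1+x)/2+2r\le rx$. Hence, for $\eta\le c_1/e$,
\[
\norm{P(X)}_*\le\sum_{j=0}^k\frac{(2rx)^j}{j!}\le\Bigl(\frac{2erx}k\Bigr)^k\le\Bigl(\frac{ex}\kappa\Bigr)^k\le\eta^{-15\kappa r}.
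\]
By~\eqref{eq:r} we can fix $c_1$ so that the last quantity is at most $M^{\eta/2}$. Using~\eqref{eq:r} once more, we find an absolute constant $c_2>0$ such that
\[
d_n\bigl(F_Q^{\otimes m},\ell_p\bigr)\le M^{-\alpha+\eta/2},\qquad n=2M^{1-c_2\eta^2/\log(1/\eta)}.
\]

Finally, apply Lemma~\ref{lem:digits} with $J=\lceil\log M\rceil=\lceil m\vartheta(x)\rceil$. Then
\[
\epsilon\le2\Bigl(\frac{e\pi}{4\vartheta(x)}\Bigr)^J\le\frac2M,
\qquad
D\le\bigl(e(1+\vartheta(x))\bigr)^m=M^{O(\eta^3\log(1/\eta))}.
\]
For small $\eta$ the last exponent is less than $c_2\eta^2/(2\log(1/\eta))$. Since $N<M\le2Q^2N$, the theorem follows.
\end{proof}

Our last result is a lower bound. As in the proof of~\eqref{eq:Mlower}, we discard a set of small measure and estimate the correlation of the system with its approximants. The new point is to treat the large values of the error as a sparse operator, and to separate its large singular values by a polynomial of logarithmic degree.

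\begin{theorem}\label{thm:lower}
Let $f_1,\ldots,f_N$ be an orthonormal system on a probability space $\Omega$, with $|f_j|\le\Lambda$ for all $j$. Then for every $p\in[1,2)$ and every integer $n$ with $\sqrt N\le n\le N/1600$
\[
d_n\bigl(\{f_1,\ldots,f_N\},L_p\bigr)\ge c(\Lambda)\min\Bigl\{1,\ n^{-1/p}N^{1/2}\log^{2\alpha}\frac{en}{\sqrt N}\Bigr\}.
\]
\end{theorem}

\begin{proof}
Put
\[
\gamma=\frac1{40},\qquad
k=1+\Bigl\lfloor\log_{14}\frac n{\sqrt N}\Bigr\rfloor,\qquad
T=\frac{\gamma kN}n,\qquad
\sigma=\frac T{2\Lambda\sqrt N},\qquad
h=\frac{2\Lambda\gamma\sqrt N}k,
\]
so that $\sigma h=\gamma^2N/n\ge1$. Let $\delta=\min\{1/(4\Lambda),(\sigma h^{p-1})^{1/p}\}$. We have
\[
(\sigma h^{p-1})^{1/p}=\gamma^{2/p}(2\Lambda\gamma)^{-2\alpha}\,n^{-1/p}N^{1/2}k^{2\alpha},
\qquad4k\ge\log\frac{en}{\sqrt N},
\]
so it is enough to show that the width is at least $\delta$. Suppose, on the contrary, that $\norm{f_j-g_j}_{L_p}\le\delta$ for functions $g_j$ spanning a space of dimension at most $n$.

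Write $f_j-g_j=s_j+w_j$, where $s_j$ is the restriction of $f_j-g_j$ to the set on which its modulus exceeds $h$. Then
\[
\norm{s_j}_{L_1}\le\delta^ph^{1-p}\le\sigma,\qquad
\norm{w_j}_{L_2}^2\le\delta^ph^{2-p}\le\gamma^2N/n .
\]
The complement of $\Omega'=\{\sum_j|s_j|\le4\Lambda^2N\sigma\}$ has measure at most $1/(4\Lambda^2)$. Let $F,G,S,W\colon\mathbb C^N\to L_2(\Omega')$ send the $j$th coordinate vector to the restrictions of $f_j,g_j,s_j,w_j$, respectively. Here $\mathbb C^N$ carries the usual Euclidean norm, and $\norm\cdot$ and $\norm\cdot_{\HS}$ denote the operator and Hilbert--Schmidt norms. We have $\norm F\le1$, $\rank G\le n$, and
\begin{equation}\label{eq:corr}
|\tr F^*G|\ge\sum_j\Bigl(\int_{\Omega'}|f_j|^2-\Lambda\delta\Bigr)\ge\frac N2 .
\end{equation}
The operator $Z=G+S=F-W$ satisfies
\begin{equation}\label{eq:Z}
\norm Z_{\HS}\le\sqrt N+\frac{\gamma N}{\sqrt n}\le\frac{2\gamma N}{\sqrt n}.
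\end{equation}
By the choice of $\Omega'$, each absolute row sum of $S^*S$ is at most $4\Lambda^2N\sigma^2=T^2$. Thus $Y=S^*S/T^2$ satisfies $\norm Y_*\le1$, and its eigenvalues $y_1\ge\cdots\ge y_N$ lie in $[0,1]$.

Let $C_j$ be the Chebyshev polynomials of the first kind, and define
\[
\psi(y)=\frac1{2k+1}\sum_{|j|\le k}C_{|j|}(1-2y).
\]
For $y=\sin^2\omega$ we have $C_j(1-2y)=1-2\sin^2j\omega$ and $\psi(y)=\frac{\sin(2k+1)\omega}{(2k+1)\sin\omega}$. Hence on $[0,1]$
\begin{equation}\label{eq:psi}
|\psi(y)|\le1,\qquad\sqrt y\,|\psi(y)|\le\frac1{2k+1},\qquad|1-\psi(y)|\le2k\sqrt y .
\end{equation}
Put $\Psi=\psi(Y)$ and $\Pi=I-\Psi$. Since $\norm{I-2Y}_*\le3$, the three-term recurrence gives $\norm{C_j(I-2Y)}_*\le7^j$, and so $\norm\Pi_*\le2\cdot7^k$. Since $S=Z-G$, the Eckart--Young theorem gives $\sum_{j>n}y_j\le\norm Z_{\HS}^2/T^2$. Together with~\eqref{eq:Z} and~\eqref{eq:psi} this yields
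\[
\norm\Pi_{\HS}^2\le4n+4k^2\sum_{j>n}y_j\le20n .
\]

Let $P$ be the orthogonal projection onto the range of $G$. Then
\[
G=PZ\Psi-PS\Psi+Z\Pi-S\Pi,
\]
and we estimate the four contributions to $\tr F^*G$:
\begin{align*}
|\tr F^*PZ\Psi|&\le\sqrt n\,\norm Z_{\HS}\le2\gamma N,\\
|\tr F^*PS\Psi|&\le n\norm{S\Psi}\le\frac{nT}{2k+1}\le\frac{\gamma N}2,\\
|\tr F^*Z\Pi|&\le\norm Z_{\HS}\norm\Pi_{\HS}\le9\gamma N,\\
|\tr F^*S\Pi|&\le\Lambda N\sigma\norm\Pi_*\le\gamma N\cdot k7^k\frac{\sqrt N}n\le7\gamma N.
\end{align*}
In the last line we used that $\Pi$ is Hermitian, so that each function $\sum_l\Pi_{lj}s_l$ has $L_1$-norm at most $\sigma\norm\Pi_*$, and that $k7^k\le7\cdot14^{k-1}\le7n/\sqrt N$. The four bounds add up to $18.5\gamma N<N/2$, which contradicts~\eqref{eq:corr}.
\end{proof}

\begin{corollary}\label{cor:final}
For all $p\in[1,2)$
\[
1-\frac{2-p}2\le\rho(p)\le1-\frac{2-p}{10},
\]
and $\rho(p)\le1-(\frac14-o(1))(2-p)$ as $p\to2$. If $1<p<2$ and $d_{n(N)}(\mathcal E_N,L_p(\T))\to0$, then
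\[
\frac{n(N)}{N^{p/2}\log^{2-p}N}\to\infty .
\]
\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{thm:main}, and $\rho(p)\ge p/2$ follows from~\eqref{eq:Mlower}. Let $p>1$, fix $C\ge1$, and put $n=\lceil CN^{p/2}\log^{2-p}N\rceil$. For large $N$ Theorem~\ref{thm:lower} applies to the $2N+1$ functions of $\mathcal E_N$, and the logarithm in it is of order $\log N$. Since $2\alpha=(2-p)/p$, the width $d_n$ stays bounded away from zero. As widths do not increase with the dimension, $n(N)>n$ for all large $N$.
\end{proof}

\begin{remark}
The Walsh system needs no reduction to a tensor power. Lemma~\ref{lem:code} applies to it directly with $A_j=F_2$, $H_j=F_2/\sqrt2$ and $\delta_j=2^{-\tau}$. Thus the first $N$ Walsh functions in the Paley order are approximated in $L_p$, with polynomially small error, in dimension $N^\rho$ for every $\rho>\log_2(1+2^{p/2-1})$. For $p=1$ this threshold is $0.7715\ldots$.
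\end{remark}

\begin{remark}
Two gaps remain. As $p\to2$, the bounds for $1-\rho(p)$ differ by a factor of $2$. This factor arises because a random product of the involutions in Lemma~\ref{lem:code} makes only half of the tensor factors sparse. Also, we do not know whether the power $\eta^2$ in Theorem~\ref{thm:tradeoff} is optimal. In the Hamming metric it is: by~\cite[Theorem~1.2 and~\S~3]{CQW}, changing $N^{1+\eta}$ entries of a Fourier matrix of order $N$ leaves rank at least $N^{\sqrt{1-\eta^2}-o(1)}$. That theorem concerns exactly sparse errors, and we have not been able to extend it to errors that are only small in $L_p$.
\end{remark}

\end{document}
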